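\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\bp}{\mathbf p}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The range of $\beta$ in isomorphism theorems]{The range of $\beta$ in isomorphism theorems between eigenvalue fields and random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lupu proved a random walk isomorphism, with weights given by a topological expansion, for the eigenvalues of $n\times n$ matrix-valued free fields with $\beta\in\{1,2,4\}$. He later asked whether these fields have analogues for other $\beta$. We settle this for every $n\geq3$. A field on electrical networks with the two-point marginals of $\beta$-Dyson's Brownian motion can satisfy such an isomorphism, with any weights at all, if and only if $\beta\in\{0,1,2,4\}$ or $(\beta,n)=(8,3)$. The field is then unique. The same holds if the isomorphism is replaced by two natural rules for changing the network. If only the one-point marginals are prescribed, the isomorphism can be realized for every $\beta\geq0$.
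\end{abstract}

\maketitle

\section{Introduction}

The isomorphism of Brydges, Fröhlich, Spencer \cite{BFS} and Dynkin \cite{Dy} rewrites correlations of a Gaussian free field (GFF) as integrals over random walks that join the points in pairs. Lupu \cite{L1} obtained such an identity for
\[
\E\Big[\prod_{l=1}^m\Big(\sum_{i=1}^n\lambda_i(x_l)^{\nu_l}\Big)F\Big(\frac12\sum_{i=1}^n\lambda_i^2\Big)\Big],
\]
where the $\lambda_i$ are the eigenvalues of a GFF of real symmetric, complex Hermitian or quaternionic Hermitian matrices ($\beta=1,2,4$). The weight of a pairing is a sum over ribbon graphs.

The two-point marginals of these fields are those of Dyson's Brownian motion, which exists for all $\beta\geq 0$. In \cite{L2}, Lupu extended the isomorphism to all $\beta\geq0$ on the line, observed that the field can be defined on trees, and constructed it on every network when $n=2$. For $n\geq3$ he asked whether an analogue exists on general networks \cite[Section~5]{L2}. Among the desired properties are the Dyson two-point marginals and a universal expansion of the moments in products of Green's functions. To our knowledge the question has remained open.

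Here we show that these two properties already force $\beta\in\{0,1,2,4\}$ or $(\beta,n)=(8,3)$, and that they determine the field. The last case comes from the octonions, and we give its topological expansion. We then remove the assumption that an expansion exists. It is enough that the field be invariant under electrical equivalence and respond to extra killing as a free field does. Finally, a tridiagonal construction shows that the two-point marginals cannot be replaced by the one-point marginals.

The proof starts by attaching many leaves to one vertex, which yields a heat equation for all the moments. This equation turns the coefficients of the moments into a tensor calculus in a dimension that need not be an integer. In that calculus we construct a Jordan algebra, and a Hurwitz-type computation restricts $\beta$.

The last step has several predecessors. Rost \cite{Ro} and Boos \cite{Bo} proved Hurwitz's theorem by tensor calculus, and our computation is a version of the Fierz argument of \cite{BSS}. For $n=3$, the related $F_4$ family of diagram categories \cite{GSZ} vanishes outside finitely many parameter values, by computer calculations of Thurston (see \cite{MST}) and Westbury \cite{We}. We do not use these results. What is new here is the passage from random fields to the algebraic structure, for every $n\geq 3$, and the resulting classification and uniqueness.

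\section{Preliminaries}

\subsection{Networks, paths and ribbon pairings}\label{SecNet}

A \emph{network} is a finite connected graph with vertex set $V$, conductances $C(x,y)>0$ on the edges, and a killing measure $\kappa\geq0$ that is not identically zero. Its Green's function is $G=Q^{-1}$, where $Q(x,y)=-C(x,y)$ for $x\neq y$ and $Q(x,x)=\kappa(x)+\sum_yC(x,y)$. We write $G_\chi$ for the Green's function with killing $\kappa+\chi$. As in \cite{L1}, $\mu^{x,y}$ is the measure on random walk paths from $x$ to $y$, and $L(\gamma)$ is the occupation field of a path $\gamma$. We only need the Feynman--Kac formula
\begin{equation}\label{EqFK}
\int e^{-\sum_z\chi(z)L(\gamma)(z)}\mu^{x,y}(d\gamma)=G_\chi(x,y),\qquad\chi\geq0 .
\end{equation}

The \emph{Green matrix} of $x_1,\dots,x_m$ is $(G(x_k,x_l))_{k,l}$. For distinct vertices, its inverse is the Schur complement of $Q$ onto them. Let $\cQ_m$ be the open convex cone of symmetric $m\times m$ matrices with negative off-diagonal entries and positive row sums. Each such matrix defines a network on $m$ vertices. Let $\cG_m$ be the set of their inverses, which is open and connected.

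To \emph{attach a leaf} $y$ to $x$ is to add a vertex $y$ without killing, joined to $x$ by a conductance $1/t$. If leaves $y_1,\dots,y_m$ are attached to vertices $x_1,\dots,x_m$, not necessarily distinct, then $G$ is unchanged on $V$, and
\begin{equation}\label{EqLeaf}
G(y_k,z)=G(x_k,z)\quad(z\in V),\qquad G(y_k,y_l)=G(x_k,x_l)+t1_{k=l}.
\end{equation}
The Green matrix of the leaves belongs to $\cG_m$. Indeed, an excursion from a leaf has positive probability to end at any other given leaf, and also to be killed.

Let $\nu=(\nu_1,\dots,\nu_m)$ be positive integers with sum $|\nu|$. Take $m$ vertices, the $l$-th one carrying $\nu_l$ cyclically ordered half-edges. Number the half-edges consecutively from $1$ to $|\nu|$, and let $l(a)$ be the vertex of the half-edge $a$. Given a partition $\bp$ of the half-edges in pairs, $\mathcal R_{\nu,\bp}$ is the set of ribbon graphs obtained by gluing each pair in a straight or in a twisted way. The number of boundary cycles of $\rho\in\mathcal R_{\nu,\bp}$ is $f_\nu(\rho)$.

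\subsection{Gaussian beta ensembles}

Let $A=\bigoplus_kA_k$ be the graded algebra of real symmetric polynomials in $\lambda_1,\dots,\lambda_n$. Put $p_k=\sum_i\lambda_i^k$ and $D=\prod_{i<j}(\lambda_i-\lambda_j)$. For $\beta>-2/n$, the G$\beta$E$(n)$ has density proportional to $|D|^\beta e^{-p_2/2}$, and $\langle\cdot\rangle_{\beta,n}$ is its expectation. Set
\[
\cL=\sum_i\partial_i^2+\beta\sum_{i\neq j}\frac{\partial_i}{\lambda_i-\lambda_j},\qquad d=n+\frac\beta2n(n-1).
\]
The operator $\cL$ maps $A_k$ to $A_{k-2}$, so $e^{s\cL}$ is defined on $A$ for all real $s$. We have $\cL p_2=2d$ and $\langle p_2\rangle_{\beta,n}=d$. For $\beta\geq0$, $\cL/2$ generates $\beta$-Dyson's Brownian motion.

\subsection{Jordan algebras}\label{SecJordan}

Call $(\beta,n)$ \emph{admissible} if $\beta\in\{0,1,2,4\}$ or $(\beta,n)=(8,3)$. For admissible pairs, let $J_{\beta,n}$ be the space of $n\times n$ Hermitian matrices over $\R,\mathbb C,\mathbb H,\mathbb O$ when $\beta=1,2,4,8$, and of real diagonal matrices when $\beta=0$. It has the product $u\circ v=(uv+vu)/2$ and the inner product $\operatorname{Tr}(u\circ v)$. Each element has $n$ real eigenvalues, and $p_k$ is the trace of its $k$-th power for $\circ$. The eigenvalues of a standard Gaussian element follow the G$\beta$E$(n)$, and the Laplacian of $J_{\beta,n}$ acts on $A$ as $\cL$. See \cite[Chapters III and VI]{FK}. The \emph{$J_{\beta,n}$-valued GFF} has independent scalar GFFs as coordinates in an orthonormal basis.

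A commutative real algebra is a \emph{Jordan algebra} if
\begin{equation}\label{EqJordan}
\sum((a\circ b)\circ y)\circ c=\sum(a\circ b)\circ(y\circ c),
\end{equation}
the sums being over cyclic permutations of $(a,b,c)$. Let $R_u$ denote multiplication by $u$. We will use the Peirce decomposition \cite[Section III.1]{Ja}, which needs no assumption on the dimension. Suppose that $e_i\circ e_j=1_{i=j}e_i$ and that $\sum e_i$ is the unit. Then the $R_{e_i}$ commute, and
\[
P_{ii}=R_{e_i}(2R_{e_i}-1),\qquad P_{ij}=P_{ji}=4R_{e_i}R_{e_j}\quad(i<j)
\]
are complementary projections. On the image $J_{ij}$ of $P_{ij}$, the operator $R_{e_k}$ equals $(1_{k=i}+1_{k=j})/2$. For distinct $i,j,k,l$,
\begin{equation}\label{EqPeirce}
J_{ij}\circ J_{ij}\subset J_{ii}+J_{jj},\qquad J_{ij}\circ J_{jk}\subset J_{ik},\qquad J_{ij}\circ J_{kl}=0 .
\end{equation}

\subsection{Tensor calculi}

A \emph{tensor calculus} $\cT$ is a sequence of real vector spaces $(\cT_k)_{k\geq0}$ with a tensor product, a unit $1\in\cT_0$, permutations of indices, contractions of pairs of indices, and a metric $\delta\in\cT_2$, obeying the rules of abstract index notation. Formally, $\cT_k$ is the space of morphisms from the unit to the $k$-th tensor power of a symmetrically self-dual object in an $\R$-linear symmetric monoidal category.

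Elements of $\cT_0$, $\cT_1$ and $\cT_2$ are called scalars, vectors and operators. Scalars form a commutative algebra, vectors have a pairing $\langle u,v\rangle$, and operators have transposes and traces. We assume no basis and no positivity, and $\tr\delta$ need not be an integer. If $1\neq0$ in $\cT_0$, an equality of real numbers derived in $\cT$ holds in $\R$.

One can adjoin a \emph{generic vector} $X$. The $k$-tensors of the calculus $\cT[X]$ are the finite formal sums $\sum_jT_j(X,\dots,X,\cdot)$, where $T_j\in\cT_{j+k}$ is symmetric in its first $j$ indices. Formal differentiation $\nabla$ adds an index, commutes with contractions and satisfies the Leibniz rule. We have $\nabla X=\delta$, and $\nabla\nabla$ is symmetric in the two new indices. Its contraction is denoted by $\Delta$. Identities stated for arbitrary vectors are understood to include newly adjoined generic vectors. A multilinear identity of this kind is the same thing as an identity of tensors.

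\section{Main statements}

\subsection{The range of $\beta$ and uniqueness}

A \emph{spectral field} assigns to every network the law of a random function $\lambda:V\to\{\lambda_1\geq\dots\geq\lambda_n\}$ with all moments finite. We write $f(x)$ for $f(\lambda(x))$ when $f\in A$ and $x\in V$. The parameter $\beta$ enters through the following property.

\begin{itemize}
\item[(D)] For every network, all $x,y\in V$ and all $f,g\in A$, with $\eta=G(x,x)G(y,y)/G(x,y)^2$,
\[
\E\Big[f\Big(\frac{\lambda(x)}{\sqrt{G(x,x)}}\Big)g\Big(\frac{\sqrt\eta\,\lambda(y)}{\sqrt{G(y,y)}}\Big)\Big]=\big\langle f\,e^{(\eta-1)\cL/2}g\big\rangle_{\beta,n}.
\]
\end{itemize}
For $\beta\geq0$, this says that the rescaled pair is distributed as $\beta$-Dyson's Brownian motion, started from $0$, at times $1$ and $\eta$. The formulation by moments also covers $-2/n<\beta<0$. We consider four further properties.

\begin{itemize}
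\item[(I)] \emph{Isomorphism.} There are real weights $w_\nu(\bp)$ such that, for every $\nu$, every network, all $x_1,\dots,x_m\in V$, not necessarily distinct, and every bounded measurable $F:\R^V\to\R$,
\[
\E\Big[\prod_{l=1}^mp_{\nu_l}(x_l)F\Big(\frac{p_2}2\Big)\Big]
=\sum_{\bp}w_\nu(\bp)\int\E\Big[F\Big(\frac{p_2}2+\sum_{\{a,b\}\in\bp}L(\gamma_{ab})\Big)\Big]\prod_{\{a,b\}\in\bp}\mu^{x_{l(a)},x_{l(b)}}(d\gamma_{ab}).
\]
The sum is empty when $|\nu|$ is odd.
\item[(W)] \emph{Wick expansion.} The same is required only for $F=1$:
\[
\E\Big[\prod_{l=1}^mp_{\nu_l}(x_l)\Big]=\sum_\bp w_\nu(\bp)\prod_{\{a,b\}\in\bp}G(x_{l(a)},x_{l(b)}).
\]
\item[(E)] \emph{Electrical invariance.} For distinct vertices, the law of $(\lambda(x_1),\dots,\lambda(x_m))$ depends only on their Green matrix.
\item[(K)] \emph{Killing.} For $\chi\geq0$, the law with killing $\kappa+\chi$ has a density proportional to $\exp(-\frac12\sum_x\chi(x)p_2(x))$ with respect to the law with killing $\kappa$.
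\end{itemize}
In these terms, \cite[Theorem 3.1]{L1} gives (I) for $\beta\in\{1,2,4\}$, with weights of the form $w_\nu(\bp)=\sum_{\rho\in\mathcal R_{\nu,\bp}}w_{\nu,\beta}(\rho)n^{f_\nu(\rho)}$.

\begin{thm}\label{ThmMain}
Let $n\geq3$ and $\beta>-2/n$. For a spectral field, the following are equivalent.
\begin{enumerate}
\item It satisfies {\rm(D)} and {\rm(I)}.
\item It satisfies {\rm(D)} and {\rm(W)}.
\item It satisfies {\rm(D)}, {\rm(E)} and {\rm(K)}.
\item The pair $(\beta,n)$ is admissible, and on every network the field has the law of the eigenvalues of the $J_{\beta,n}$-valued GFF.
\end{enumerate}
In particular, such a field exists if and only if $\beta\in\{0,1,2,4\}$ or $(\beta,n)=(8,3)$.
\end{thm}

The restriction $n\geq3$ is necessary, by the construction for $n=2$ in \cite{L2}. The versions of the isomorphism in \cite{L1} with inserted matrices or with a connection contain (I) as a special case, so the obstruction applies to them too.

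\subsection{The octonionic expansion}

For octonions $q_1,q_2,\dots$, define
\[
[q_1]=q_1,\qquad[q_1\cdots q_k]=\tfrac12\big(q_1[q_2\cdots q_k]+[q_1\cdots q_{k-1}]q_k\big).
\]
Given $\rho\in\mathcal R_{\nu,\bp}$, take for each edge $\{a,b\}$, $a<b$, an independent octonion $\xi_a$ with i.i.d.\ $\mathcal N(0,1)$ coordinates. Put $\xi_b=\bar\xi_a$ if the edge is straight and $\xi_b=\xi_a$ if it is twisted. Set
\[
w_{\nu,8}(\rho)=2^{-|\nu|/2}\,\E\prod_{l=1}^m\Re[\xi_{\nu_1+\dots+\nu_{l-1}+1}\cdots\xi_{\nu_1+\dots+\nu_l}].
\]
These are the weights found by Gunnells \cite{Gu} for a single matrix.

\begin{prop}\label{PropOct}
For $(\beta,n)=(8,3)$, the field of Theorem \ref{ThmMain} satisfies {\rm(I)} with
$w_\nu(\bp)=\sum_{\rho\in\mathcal R_{\nu,\bp}}w_{\nu,8}(\rho)3^{f_\nu(\rho)}$.
\end{prop}

\subsection{An isomorphism for all $\beta\geq0$}

\begin{thm}\label{ThmTri}
For every $n\geq2$ and $\beta\geq0$, there is a spectral field satisfying {\rm(I)}, {\rm(W)}, {\rm(E)} and {\rm(K)}, such that each $\lambda(x)/\sqrt{G(x,x)}$ follows the ordered G$\beta$E$(n)$.
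\end{thm}

The construction puts the tridiagonal model of Dumitriu and Edelman \cite{DE} on a network. Its one-dimensional counterpart, with Brownian and Bessel entries, is studied in \cite{Ya}.

\begin{rem}
Thus (D) cannot be weakened to its one-point case in Theorem \ref{ThmMain}. We do not know whether (D) and (E) alone can hold for a non-admissible pair with $n\geq 3$.
\end{rem}

\section{Proofs}

\subsection{Proofs of the existence statements}

Clearly (I) implies (W). Conversely, (W) and (K) imply (I). Indeed, take $F(u)=e^{-\sum_z\chi(z)u(z)}$. By (K), (W) and \eqref{EqFK}, both sides of (I) equal
\[
\E[F(p_2/2)]\sum_\bp w_\nu(\bp)\prod_{\{a,b\}\in\bp}G_\chi(x_{l(a)},x_{l(b)}),
\]
and a finite signed measure on $\R_+^V$ is determined by its Laplace transform.

Let $\Phi$ be the $J_{\beta,n}$-valued GFF. Its eigenvalues satisfy (E) since $\Phi$ is Gaussian, (K) by the form of its density, and (W) by Wick's formula. The rescaled pair of matrices in (D) has the covariance of a Brownian motion at times $1$ and $\eta$, so (D) follows from Section \ref{SecJordan}. Hence (4) implies (1), (2) and (3).

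\begin{proof}[Proof of Proposition \ref{PropOct}]
The recursion $\Phi^k=\Phi\circ\Phi^{k-1}$ gives
\[
p_k=\sum_{i_1,\dots,i_k}\Re[\Phi_{i_1i_2}\cdots\Phi_{i_ki_1}],
\]
and the bracket is $\R$-multilinear. If $\xi$ has i.i.d.\ $\mathcal N(0,1)$ coordinates, then
\[
\E[\Phi_{ij}(x)\otimes\Phi_{kl}(y)]=\tfrac12G(x,y)\big(1_{i=l,j=k}\E[\xi\otimes\bar\xi]+1_{i=k,j=l}\E[\xi\otimes\xi]\big).
\]
In Wick's formula these two terms are the straight and the twisted gluing. The constraints leave one free index in $\{1,2,3\}$ per boundary cycle. This gives (W), and hence (I), with the stated weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTri}]
For $\alpha\geq0$, the occupation field $\ell\geq0$ of the loop soup of intensity $\alpha$ satisfies \cite[Chapter 4]{LJ}
\[
\E\, e^{-\sum_z\chi(z)\ell(z)}=\Big(\frac{\det G_\chi}{\det G}\Big)^\alpha,\qquad
\E\prod_{j=1}^r\ell(x_j)=\sum_{\sigma\in S_r}\alpha^{\#\text{cycles of }\sigma}\prod_{j=1}^rG(x_j,x_{\sigma(j)}).
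\]
Take scalar GFFs $\phi_1,\dots,\phi_n$ and fields $\ell_1,\dots,\ell_{n-1}$ of intensities $\alpha_k=(n-k)\beta/2$, all independent. Let $\lambda(x)$ be the spectrum of the symmetric tridiagonal matrix with diagonal entries $\phi_i(x)$ and off-diagonal entries $\sqrt{\ell_k(x)}$. After division by $\sqrt{G(x,x)}$, the diagonal entries are $\mathcal N(0,1)$ and the squared off-diagonal entries are $\operatorname{Gamma}(\alpha_k,1)$. By \cite{DE}, the spectrum of such a matrix is a G$\beta$E$(n)$.

Each $p_k(x)$ is a polynomial in the $\phi_i(x)$ and $\ell_j(x)$, homogeneous of degree $k$ when the $\ell_j$ are given degree $2$. The moment formulas therefore give (W). Since $\det G_\chi/\det G=\det(1+G\chi)^{-1}$, property (E) holds. Finally, $p_2/2=\sum\phi_i^2/2+\sum\ell_j$. The density in (K) thus factorizes and changes the killing of each component to $\kappa+\chi$. So (K) holds, and (I) follows.
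\end{proof}

It remains to prove that (3) implies (2) and that (2) implies (4).

\subsection{A heat equation for the moments}

Assume (D), and either (W) or (E). For homogeneous $f_1,\dots,f_m\in A$ and distinct vertices, $\E\prod_lf_l(x_l)$ is a function $M_{f_1,\dots,f_m}$ of the Green matrix. We use the coordinates $G_{kl}=G_{lk}$, $k\leq l$, and write $\partial_{kl}$ for the derivatives. When $f_2,\dots,f_m$ are fixed, we abbreviate $M_{f,f_2,\dots,f_m}$ to $M_f$.

\begin{lemma}\label{LemHeat}
If the moment functions are differentiable on $\cG_m$, then $\partial_{11}M_f=\frac12M_{\cL f}$.
\end{lemma}

\begin{proof}
For $f\in A_k$, put $f^{[s]}=e^{-s\cL/2}f$ and $H(x)=f^{[G(x,x)]}(\lambda(x))$. We have $f^{[c^2s]}(c\lambda)=c^kf^{[s]}(\lambda)$ and $e^{(\eta-1)\cL/2}f^{[\eta]}=f^{[1]}$. So (D) gives
\[
\E[H(x)H(y)]=\big\langle(f^{[1]})^2\big\rangle_{\beta,n}\,G(x,y)^k\qquad\text{for all }x,y.
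\]
Attach $N$ leaves $y_1,\dots,y_N$ to $x_1$, with a fixed $t>0$. By \eqref{EqLeaf}, the variables $Z_i=H(y_i)-H(x_1)$ are orthogonal in $L^2$, and their norm does not depend on $i$ or $N$. Let $Y=\prod_{l\geq2}f_l(x_l)$. By (W) or (E), $\E[Z_iY]$ and $\E[Y^2]$ do not depend on $i$ or $N$ either. Hence
\[
\E[Z_1Y]^2=\E\Big[\frac{Z_1+\dots+Z_N}NY\Big]^2\leq\frac1N\E[Z_1^2]\E[Y^2],
\]
and letting $N\to\infty$ gives $\E[Z_1Y]=0$. In other words, $\sum_j\frac1{j!}(-G_{11}/2)^jM_{\cL^jf}$ is unchanged when $G_{11}$ is increased by $t$. Differentiating,
\[
\sum_{j\geq0}\frac{(-G_{11}/2)^j}{j!}\Big(\partial_{11}M_{\cL^jf}-\frac12M_{\cL^{j+1}f}\Big)=0.
\]
By induction on $k$, the terms with $j\geq1$ vanish, and so does the term with $j=0$.
\end{proof}

\subsection{Proof that (3) implies (2)}

Assume (D), (E) and (K). Fix $f_l\in A_{\nu_l}$ and let $M=M_{f_1,\dots,f_m}$. We use complex killing to continue $M$ past zero conductances.

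\begin{lemma}\label{LemAn}
The function $M$ is real analytic on $\cG_m$, and it extends analytically to a neighborhood of some positive diagonal matrix.
\end{lemma}

\begin{proof}
On any network, let $Z(\chi)=\E\exp(-\frac12\sum_x\chi(x)p_2(x))$. By (K) and (D), $\partial\log Z/\partial\chi(x)=-\frac d2G_\chi(x,x)$. Thus $Z(\chi)=(\det G_\chi/\det G)^{d/2}$. The holomorphic extension of $Z$ to $\Re\chi>0$ has no zero, because $Q+\chi$ has positive definite real part. It follows from (K) that, for fixed conductances, every moment extends holomorphically to the killings with $\Re\kappa>0$ at all vertices.

Now regard $M$ as a function of the inverse Green matrix $S\in\cQ_m$. Fix numbers $c_{kl}=c_{lk}>0$ and $\varepsilon>0$. Join each pair $x_k,x_l$ by an edge of conductance $c_{kl}$, and also by a path of four edges of conductance $\varepsilon$. Give the three inner vertices of this path the killing $\varepsilon(q-2)$, where $q=q_{kl}$. Eliminating them subtracts $\varepsilon z$ from the entry $(k,l)$ and $\varepsilon(q^2-1)z$ from the entries $(k,k)$ and $(l,l)$, where $z=1/(q^3-2q)$.

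For a small fixed $r\in(0,1)$, this relation has a holomorphic inverse $q\sim z^{-1/3}$ on the sector
\[
\Sigma=\{0<|z|<r,\ -\pi/4<\arg z<5\pi/4\}.
\]
This inverse is real for $z>0$, and satisfies $\Re q>2$ and $|(q^2-1)z|\leq1$. Consequently, every complex symmetric matrix in
\[
U=\Big\{S:\ -S_{kl}\in c_{kl}+\varepsilon\Sigma\ \ (k\neq l),\quad\Re S_{kk}>\sum_{l\neq k}c_{kl}+2m\varepsilon\Big\}
\]
is the Schur complement for a killing with positive real part that depends holomorphically on $S$. This killing is real on the set $U^+\subset\cQ_m$ of real $S\in U$ with all $-S_{kl}>c_{kl}$. By (E), the restriction of $M$ to $U^+$ has a holomorphic extension $\widetilde M$ to $U$. As $c$ and $\varepsilon$ vary, the open sets $U^+$ cover $\cQ_m$. So $M$ is real analytic.

Next take $\varepsilon=1$ and all $c_{kl}=r/2$. Choose a real matrix with off-diagonal entries $-r/2$ and a large diagonal, and a small polydisc around it on which $M$ is holomorphic. The intersection of this polydisc with $U$ is a product of discs and sectors. It is connected and meets $U^+$, so $M=\widetilde M$ there. It also meets the convex open set $U^-\subset\cQ_m$ of real $S\in U$ with all $0<-S_{kl}<r/2$. Hence $M=\widetilde M$ on $U^-$. Finally, $U$ contains positive diagonal matrices, and near them $\cQ_m$ coincides with $U^-$.
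\end{proof}

Differentiate (K) with respect to $\chi(x_1)$ at $\chi=0$. The derivative of $G_{ab}$ is $-G_{1a}G_{1b}$, so
\[
M_{p_2f}=d\,G_{11}M_f+2\sum_{a\leq b}G_{1a}G_{1b}\,\partial_{ab}M_f .
\]
Apply $\partial_{11}$ with $f=f_1$. Use Lemma \ref{LemHeat}, the same identity for $\cL f$, and $\cL(p_2f)=p_2\cL f+(2d+4\nu_1)f$. The result is the case $k=1$ of
\[
\Big(2G_{kk}\partial_{kk}+\sum_{l\neq k}G_{kl}\partial_{kl}\Big)M=\nu_kM,
\]
and the other cases follow by symmetry. Lemma \ref{LemHeat} also gives $\partial_{kk}^NM=0$ for $N>\nu_k/2$.

Expand $M$ in the off-diagonal entries near the diagonal matrix of Lemma \ref{LemAn}. By the displayed equations, the coefficient of $\prod_{k<l}G_{kl}^{a_{kl}}$ is a constant times $\prod_kG_{kk}^{a_{kk}}$, where
\begin{equation}\label{EqDeg}
2a_{kk}+\sum_{l\neq k}a_{kl}=\nu_k .
\end{equation}
Since $\partial_{kk}^NM=0$, the constant vanishes unless all the $a_{kk}$ are nonnegative integers. By analyticity, $M$ is therefore, on all of $\cG_m$, a polynomial whose monomials satisfy \eqref{EqDeg}. These are exactly the monomials given by partitions in pairs.

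For arbitrary vertices $x_1,\dots,x_m$, attach a leaf $y_l$ to each $x_l$. The Green matrix of the leaves is in $\cG_m$, so the polynomial formula holds for them. By (D), as $t\to0$, the difference $f_l(y_l)-f_l(x_l)$ tends to $0$ in $L^2$ and all moments stay bounded. Hölder's inequality gives the formula for $x_1,\dots,x_m$. This proves (W).

\subsection{The tensor calculus of a field}

From now on we assume (D) and (W). Then $M_{f_1,\dots,f_m}$ is a polynomial satisfying \eqref{EqDeg}, and it gives the moments at coinciding vertices too. It is unique because $\cG_m$ is open.

A \emph{diagram} is a finite graph with numbered external legs, in which each inner vertex of degree $k\geq0$ is labelled by an element of $A_k$. Loops, multiple edges, edges joining two legs, and circles without vertices are allowed. Define a function $\omega$ on diagrams without legs by
\[
M_{f_1,\dots,f_m}=\sum_\bp\omega(\Theta_\bp)\prod_{\{a,b\}\in\bp}G_{l(a)l(b)},
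\]
where $\Theta_\bp$ has vertices labelled $f_1,\dots,f_m$ and edges $\bp$. This determines $\omega$, since the monomials correspond to multigraphs on $\{1,\dots,m\}$. By convention each circle contributes a factor $d$. Note that $\omega$ is multilinear in the labels and that $\omega(\emptyset)=1$.

Linear combinations of diagrams form a tensor calculus under disjoint union and gluing. Call a combination \emph{null} if $\omega$ vanishes on its gluing with every diagram having the same number of legs. Null combinations are stable under permutations, contractions and tensor products with arbitrary diagrams. Let $\cT$ be the quotient calculus. In it $1\neq0$, and $\omega$ is defined on $\cT_0$. For $f\in A_k$, let $t_f\in\cT_k$ be the single vertex labelled $f$, and put $f(X)=t_f(X,\dots,X)$.

\begin{lemma}\label{LemCalc}
The map $f\mapsto f(X)$ is an algebra homomorphism from $A$ to the scalars of $\cT[X]$, and
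\begin{equation}\label{EqRules}
\Delta f(X)=(\cL f)(X),\qquad\langle\nabla f(X),\nabla g(X)\rangle=\Big(\sum_i\partial_if\,\partial_ig\Big)(X).
\end{equation}
Moreover, $t_{p_2}=\delta$.
\end{lemma}

\begin{proof}
Let $T$ be a combination of diagrams and fix $f_2,\dots,f_m$. Define a polynomial $\Pi(T)$ by the sum over $\bp$ above, with $T$ in place of the first vertex. It depends only on the symmetrization of $T$. If $T$ is symmetric, the coefficients of $\Pi(T)$ are positive multiples of the values of $\omega$ on the gluings of $T$ with the diagrams having vertices $f_2,\dots,f_m$. So a symmetric $T$ is null if $\Pi(T)=0$ for all $m$ and $f_2,\dots,f_m$.

Evaluating a moment at two coinciding vertices gives $\Pi(t_f\otimes t_g)=M_{fg}=\Pi(t_{fg})$. This proves multiplicativity, and $t_1=1$ is clear. For $f\in A_k$ with $k\geq 2$, let $\tr t_f$ be the contraction of two legs. Marking a loop at the first vertex shows that $\partial_{11}\Pi(t_f)=\binom k2\Pi(\tr t_f)$. By Lemma \ref{LemHeat}, $k(k-1)\tr t_f=t_{\cL f}$. This is the first rule in \eqref{EqRules}. The second follows by applying the first to $fg$.

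Let $\pi=t_{p_2}$. The second rule with $f=g=p_2$ gives $\pi^2=\pi$. With $g=p_2$ and $f\in A_k$, it gives $\sum_{s=1}^k(1-\pi_s)t_f=0$, where $\pi_s$ acts on the $s$-th leg. The $1-\pi_s$ are commuting projections, so each of them kills $t_f$. The first rule gives $\tr\pi=d=\tr\delta$. Any gluing of $\delta-\pi$ either attaches it to a vertex or takes its trace. Hence $\delta-\pi$ is null.
\end{proof}

We now adjoin the eigenvalues of $X$. Let
\[
B=\R[\lambda_1,\dots,\lambda_n][D^{-1}],\qquad\cT'=\cT[X]\otimes_AB .
\]
The Jacobian of $(p_1,\dots,p_n)$ is a nonzero constant times $D$, so the derivations $\partial/\partial p_k$ of $A$ extend to $B$. We extend $\nabla$ to $\cT'$ by $\nabla b=\sum_{k=1}^n(\partial b/\partial p_k)\nabla p_k(X)$. By the chain rule, $\nabla\nabla b$ is symmetric and \eqref{EqRules} holds for $f,g\in B$.

\begin{lemma}\label{LemInj}
The map $\cT_0\to\cT'_0$ is injective.
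\end{lemma}

\begin{proof}
The algebra $B$ is free over $A[D^{-2}]$. So if $c$ is in the kernel, then $c\,g(X)=0$ in $\cT[X]$ for some $g=D^{2N}$. Let $2j=\deg g$ and apply $\Delta^j$, to get $c\,\cL^jg=0$. For $m=1$, (D) gives $M_g=\langle g\rangle_{\beta,n}G_{11}^j$. Hence Lemma \ref{LemHeat} gives $\cL^jg=2^jj!\langle g\rangle_{\beta,n}>0$, and $c=0$.
\end{proof}

\subsection{The Jordan structure}

In $\cT'$, define
\[
u\circ v=t_{p_3}(u,v,\cdot),\qquad\1=t_{p_1},\qquad u^{(k)}=t_{p_{k+1}}(u,\dots,u,\cdot),\qquad e_i=\nabla\lambda_i .
\]
The operators $R_u$ are symmetric. We have $u^{(0)}=\1$, $u^{(1)}=u$ and $u^{(2)}=u\circ u$. The rule \eqref{EqRules} for $(p_1,p_3)$ shows that $\1$ is a unit. The same rule and the chain rule give
\begin{equation}\label{EqSpec}
\langle e_i,e_j\rangle=1_{i=j},\qquad X^{(k)}=\frac{\nabla p_{k+1}(X)}{k+1}=\sum_i\lambda_i^ke_i .
\end{equation}

\begin{lemma}\label{LemFrame}
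We have $e_i\circ e_j=1_{i=j}e_i$, and $\circ$ satisfies \eqref{EqJordan}.
\end{lemma}

\begin{proof}
For indeterminates $\mu=(\mu_1,\dots,\mu_n)$, put $Y(\mu)=\sum_j\mu_je_j$. Let $E_i(\mu)$ be obtained from the Lagrange polynomial $\prod_{j\neq i}(z-\mu_j)/(\mu_i-\mu_j)$ by replacing each $z^k$ with $Y(\mu)^{(k)}$. It is a rational function with coefficients in the real vector space $\cT'_1$. It is homogeneous of degree $0$, with denominator $\prod_{j\neq i}(\mu_i-\mu_j)$. By \eqref{EqSpec} and Lagrange interpolation,
\begin{equation}\label{EqLag}
E_i(\lambda)=e_i,\qquad\sum_i\mu_i^kE_i(\mu)=Y(\mu)^{(k)}\quad(0\leq k\leq n-1).
\end{equation}

Fix $a\in\R^n$, let $v=\sum a_ie_i$, and let $\nabla_v$ be the derivative along $v$. Then $\nabla_vX=v$ and $\nabla_v\lambda_i=a_i$. Since $v$ is a gradient, $\nabla_vv=\frac12\nabla\langle v,v\rangle=0$. The formal series $\exp(s\nabla_v)$ respects products and contractions and fixes $\cT$ and $v$. It sends $\lambda$ to $\lambda+sa$ and $X$ to $X+sv=Y(\lambda+sa)$. The first identity in \eqref{EqLag} expresses $e_i$ in terms of $\lambda$ and $X$, so $e_i$ is sent to $E_i(\lambda+sa)$. Thus
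\[
\sum_ia_iE_i(\lambda+sa)=v .
\]
Subtracting $s$ times this from \eqref{EqLag} with $k=1$ gives $\sum_i\lambda_iE_i(\mu)=X$ at $\mu=\lambda+sa$. Since $a$ is arbitrary, clearing denominators shows that this holds identically in $\mu$. Together with \eqref{EqLag} for $k=0$, it yields
\[
\sum_{i\neq j}(\lambda_i-\lambda_j)E_i(\mu)=X-\lambda_j\1\qquad\text{for every }j.
\]
Only the $i$-th term can have a pole along $\mu_i=\mu_j$, and $\lambda_i-\lambda_j$ is invertible. So $E_i$ has no poles. Being homogeneous of degree $0$, it is constant, equal to $e_i$. Since $n\geq3$, we may take $k=2$ in \eqref{EqLag}. This gives $Y(\mu)\circ Y(\mu)=\sum\mu_i^2e_i$, which is the first claim.

It follows that $X^2\circ X^2=X\circ X^3$, where $X^2=X\circ X$ and $X^3=X\circ X^2$. Applying $\nabla$, we get
\[
4R_{X^2}R_X=R_{X^3}+R_XR_{X^2}+2R_X^3 .
\]
Subtracting the transpose gives $5[R_{X^2},R_X]=0$. Applying $\nabla$ three more times gives \eqref{EqJordan} as an identity of tensors.
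\end{proof}

The Peirce decomposition now applies to the vectors of $\cT'$, with any further generic vectors adjoined. For distinct $i,j,k$, $u\in J_{ij}$ and $v\in J_{jk}$, write $uv=vu=\sqrt8\,u\circ v\in J_{ik}$.

\begin{lemma}\label{LemPeirce}
We have $P_{ii}=e_i\otimes e_i$, and $\tr P_{ij}=\beta$ for $i\neq j$. For distinct indices, $u,u'\in J_{ij}$, $v,v'\in J_{jk}$ and $w\in J_{kl}$,
\begin{gather}
u(uv)=\langle u,u\rangle v,\label{EqCliff}\\
\langle uv,u'v'\rangle+\langle uv',u'v\rangle=2\langle u,u'\rangle\langle v,v'\rangle,\label{EqComp}\\
(uv)w=u(vw).\label{EqAss}
\end{gather}
\end{lemma}

\begin{proof}
Let $H_i=\nabla e_i$. Differentiating $e_i\circ e_i=e_i$, $\1=\sum e_i$ and $X=\sum\lambda_ie_i$ gives
\[
2R_{e_i}H_i=H_i,\qquad\sum_iH_i=0,\qquad\delta=\sum_ie_i\otimes e_i+\sum_i\lambda_iH_i .
\]
By the first identity, $P_{kl}H_i=0$ unless exactly one of $k,l$ equals $i$. Projecting the other two identities gives $P_{ii}=e_i\otimes e_i$ and $(\lambda_i-\lambda_j)P_{ij}H_i=P_{ij}$. Hence $H_i=\sum_{j\neq i}P_{ij}/(\lambda_i-\lambda_j)$. Since $\tr H_i=\cL\lambda_i$,
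\[
\sum_{l\neq i}\frac{\tr P_{il}-\beta}{\lambda_i-\lambda_l}=0 .
\]
Moreover $\nabla_{e_j}e_k=H_ke_j=0$, so $\nabla_{e_j}$ kills all the $P_{il}$. Applying it to the last display gives $\tr P_{ij}=\beta$.

By \eqref{EqPeirce} and $\langle u\circ u,e_i\rangle=\frac12\langle u,u\rangle$, we have $u\circ u=\frac12\langle u,u\rangle(e_i+e_j)$. Taking $(a,b,c,y)=(u,u,v,e_k)$ in \eqref{EqJordan} gives
\[
u\circ(u\circ v)=\tfrac12(u\circ u)\circ v=\tfrac18\langle u,u\rangle v .
\]
This is \eqref{EqCliff}, and \eqref{EqComp} is its polarization. Taking $(a,b,c,y)=(u,v,w,e_i)$ gives \eqref{EqAss}.
\end{proof}

\subsection{Proof that (2) implies (4)}

\begin{lemma}\label{LemHurwitz}
The pair $(\beta,n)$ is admissible.
\end{lemma}

\begin{proof}
Let $S^+=J_{23}$ and $S^-=J_{13}$, with traces $\tr_\pm$. The multiplication $v\mapsto uv$ by $u\in J_{12}$ is a symmetric operator exchanging $S^+$ and $S^-$. Denote it by $\sigma_a$, where $a$ is an abstract index in $J_{12}$ and repeated indices are contracted. By Lemma \ref{LemPeirce},
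\[
\sigma_a\sigma_b+\sigma_b\sigma_a=2\delta_{ab},\qquad\delta_{aa}=\tr_\pm1=\beta .
\]
Let $\sigma^{(k)}$ be the antisymmetrization of $\sigma_{a_1}\cdots\sigma_{a_k}$, normalized by $1/k!$. It is a symmetric operator for $k=4$ and an antisymmetric one for $k=2,3$. We have the usual identities
\begin{equation}\label{EqGamma}
\sigma_a\sigma^{(k)}\sigma_a=(-1)^k(\beta-2k)\sigma^{(k)},\qquad
(\sigma^{(k)}_{a_1\dots a_k})^{\mathsf T}\sigma^{(k)}_{a_1\dots a_k}=\beta(\beta-1)\cdots(\beta-k+1).
\end{equation}
Indeed, reordering by the anticommutation relation produces coefficients that are polynomial in $\beta$. It is thus enough to check \eqref{EqGamma} in ordinary Clifford algebras of large integer dimension, where it is immediate in an orthonormal basis.

For $v,v'\in S^+$ and $w,w'\in S^-$, \eqref{EqComp} reads
\[
\langle\sigma_av,w\rangle\langle\sigma_av',w'\rangle+\langle\sigma_av,w'\rangle\langle\sigma_av',w\rangle=2\langle v,v'\rangle\langle w,w'\rangle .
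\]
Contract $(v,v')$ or $(w,w')$ with a symmetric operator $T$ preserving $S^\pm$, or contract $(v,w)$ with an operator $N:S^+\to S^-$. This gives
\begin{align}
\sigma_aT\sigma_a&=\tr_\pm T&&\text{on }S^\mp,\label{EqF1}\\
\tr_+(\sigma_aN)\sigma_a+\sigma_aN^{\mathsf T}\sigma_a&=2N&&\text{on }S^+.\label{EqF2}
\end{align}

Suppose that $\beta\neq4$, and let $\theta_\pm=\tr_\pm\sigma^{(4)}$. Taking traces in \eqref{EqF1} with $T=\sigma^{(4)}$ gives $(\beta-8)\theta_\mp=\beta\theta_\pm$. Since $(\beta-8)^2\neq\beta^2$, we get $\theta_\pm=0$. The product $\sigma_a\sigma^{(3)}$ is the sum of $\sigma^{(4)}$ and of terms $\pm\delta\otimes\sigma^{(2)}$. These last terms are traceless, so $\tr_+(\sigma_a\sigma^{(3)})=0$. Now \eqref{EqF2} with $N=\sigma^{(3)}$ gives $(\beta-6)\sigma^{(3)}=2\sigma^{(3)}$ on $S^+$. Multiplying by the transpose and taking the trace, we obtain
\[
\beta^2(\beta-1)(\beta-2)(\beta-8)=0 .
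\]
This holds in $\R$ by Lemma \ref{LemInj}. So $\beta\in\{0,1,2,4,8\}$.

Suppose now that $\beta=8$ and $n\geq4$. On $J_{13}\oplus J_{23}\oplus J_{14}\oplus J_{24}$, consider the multiplications $\sigma_a$ by $J_{12}$ and $\tau_b$ by $J_{34}$. They commute by \eqref{EqAss}. So $T=\sigma^{(2)}\tau^{(2)}$ is symmetric and preserves $S^\pm$, and $\sigma_aT\sigma_a=4T$. By \eqref{EqF1}, $4T=\tr_\pm T$ on $S^\mp$. Taking traces gives $4\tr_\mp T=8\tr_\pm T$. Hence both traces vanish, and $T=0$ on $S^+$. But by \eqref{EqGamma}, the full contraction of $\tr_+(T^{\mathsf T}T)$ is $8\cdot56^2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{LemEval}
For every diagram $\Theta$ without legs, $\omega(\Theta)$ is determined by $\Theta$, $\beta$ and $n$.
\end{lemma}

The proof is an induction on the number of vertices, given in the Appendix.

By Lemma \ref{LemHurwitz}, the $J_{\beta,n}$-valued GFF exists, and its eigenvalues also satisfy (D) and (W). By Lemma \ref{LemEval}, the two fields have the same moments $\E\prod_lf_l(x_l)$ on every network. In both fields, permute the eigenvalues uniformly and independently at each vertex. The resulting vectors of $(\R^n)^V$ have the same polynomial moments. By (D) they have Gaussian tails, so they have the same law. This completes the proof of Theorem \ref{ThmMain}.

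\section*{Appendix: induction on colored diagrams}

We prove Lemma \ref{LemEval}. By Lemma \ref{LemInj} and $\omega(\emptyset)=1$, it is enough to show that $\Theta$ equals, in $\cT'$, a real number computed from $\Theta$, $\beta$ and $n$ alone.

By \eqref{EqSpec} and Lemma \ref{LemFrame}, $p_k(X)=\langle X^{k-1},X\rangle$, the power being taken for $\circ$. Differentiating $k$ times and using Lemma \ref{LemCalc}, we can express every $t_f$ through $\1$, $\delta$ and $t_{p_3}$. Substitute $\1=\sum e_i$, and insert $\delta=\sum e_i\otimes e_i+\sum_{i<j}P_{ij}$ on each edge. A cubic vertex contracted with $e_k$ is $R_{e_k}$, which acts as a known number on each Peirce space. So all the $e_k$ can be eliminated.

By \eqref{EqPeirce}, what remains is a combination, with known coefficients, of \emph{colored diagrams}. These are cubic graphs whose edges carry projections $P_{ij}$, $i\neq j$, such that the three edges at any vertex have colors $ij,jk,ki$ for some distinct $i,j,k$. We say that such a vertex has type $ijk$, and normalize it as $\sqrt8\,t_{p_3}$. Colored circles may also occur, and each has value $\beta$. Lemma \ref{LemPeirce} gives three local rules.

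\begin{itemize}
\item \emph{Double edge.} Two vertices joined by two edges can be replaced by a single edge, with a factor $\beta$. This is $\sigma_a\sigma_a=\beta$.
\item \emph{Flip.} Suppose that an edge of color $ik$ joins vertices of types $ijk$ and $ikl$, with $j\neq l$. They can be replaced by vertices of types $ijl$ and $jkl$, joined by an edge of color $jl$, without changing the value. This is \eqref{EqAss}.
\item \emph{Switch.} Suppose that an edge joins two vertices of the same type. Exchanging their two half-edges of one of the other colors changes the sign of the value, up to twice a diagram with two fewer vertices. This is \eqref{EqComp}.
\end{itemize}

By induction on the number of vertices, it suffices to show that flips and switches lead from any colored diagram having a vertex to one with a double edge. Suppose that this fails for some diagram.

For each $i$, the edges whose color contains $i$ form disjoint cycles. Among all diagrams reachable from the given one, and all $i$, choose such a cycle of minimal length $r$, disregarding circles. Then $r\geq3$. Its edges have colors $ij_1,\dots,ij_r$, and consecutive letters of the cyclic word $j_1\cdots j_r$ are distinct. If $j_{s-1}\neq j_{s+1}$, a flip deletes the letter $j_s$, contradicting minimality. So the word alternates between two letters $j,k$, and $r\geq4$.

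Let $v$ be a vertex of the cycle. Its third edge $h$ has color $jk$ and leads to a vertex $v'$ of type $jkl$. If $l\neq i$, a flip at $h$ inserts the letter $l$, so that the word contains $k\,l\,j\,k\,j$ in one of the two directions. Two further flips delete the two letters that follow $l$. This leaves a cycle of length $r-1$, a contradiction. So $l=i$.

If $v'$ is not on the cycle, perform a switch at $h$. In either case, the ends of $h$ are now joined by a path whose edges have alternating colors $ij$ and $ik$. All vertices of this path have type $ijk$. If the path has length at least $2$, perform the switch at its first edge that exchanges the half-edges of color $jk$. This moves one end of $h$ one step along the path. Repeating, we reach a path of length $1$, which forms a double edge with $h$. This contradiction proves the lemma. \qed

\end{document}
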